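\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\un}{\boldsymbol\cdot}

\title{Dehn surgery on chain links \\ via the Farey graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify by hand the isolated exceptional Dehn fillings of a chain link complement that leave at least three cusps, and the integral ones that leave at least one. This gives a computer-free proof of a part, but only a part, of Martelli's classification for the minimally twisted seven-chain link.
\end{abstract}

\maketitle

\section*{Introduction}
A \emph{filling} of a compact orientable three-manifold bounded by tori is a choice of slopes on some of these tori, along which solid tori are attached. It is \emph{exceptional} if the interior of the result has no complete hyperbolic metric of finite volume. An exceptional filling is \emph{isolated} if none of its proper subfillings is exceptional.

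Martelli \cite[Theorem 1.2]{Ma} listed and counted the isolated exceptional fillings of seven link complements $M_1,\ldots,M_7$, ending with that of the minimally twisted seven-chain link. His proof takes days of certified computation. We look here for a simpler proof.

\subsection*{What is proved, and what is not}
\emph{We do not obtain Martelli's theorem at full strength.} We determine his lists in two ranges:
\begin{itemize}
\item arbitrary slopes, with at least three cusps left unfilled;
\item integral slopes, with at least one cusp left unfilled.
\end{itemize}
In the first range we also count the fillings. This recovers 10 of the 28 entries of his table, and accounts for 1,106 of the 255,209 isolated exceptional fillings of $M_7$. In both ranges the proof needs no computer and no earlier classification of fillings, and it applies to every chain link.

We do not treat closed fillings, nor fillings that have a non-integral slope and leave only one or two cusps. For these we know no proof other than the computation in \cite{Ma}.

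\subsection*{Earlier work}
The fillings of $M_3$ and $M_5$ were classified with computer assistance in \cite{MP} and \cite{MPR}. Neumann and Reid \cite{NR} determined which chain links are hyperbolic. Some of our manifolds are Montesinos link complements, whose hyperbolicity is also known, see \cite{FG}.

The tools we use are due to others. Baker \cite{Ba1} related chain links to curves on the pages of a genus one open book. Floyd -- Hatcher \cite{FH} and Culler -- Jaco -- Rubinstein \cite{CJR} classified the essential surfaces in punctured torus bundles, the former through paths in the Farey graph. Paths that stop inside an edge appear in Hatcher -- Oertel \cite{HO}. The closest work to ours is Baker's study \cite{Ba2} of closed essential surfaces in the complement of one curve on a page. Counting saddles to exclude tori is also the method of Ito -- Kawamuro \cite{IK}, and our enumeration rests on the Conway -- Coxeter correspondence \cite{CC} between integer sequences and triangulated polygons.

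What we add is the analysis of how a surface crosses a rational surgery on a page, together with a formula that reads the twisting of the chain from the surface.

\section{Main results}

\subsection{Chain links}
A \emph{chain link} consists of $n$ rings $K_1,\ldots,K_n$ going around an unknotted solid torus, each clasped to the next. (For $n=1$ we get the twist knots.) Its \emph{axis} $B$ is the core of the complementary solid torus.

For fixed $n$ these links differ by half twists. We index them by an integer $\tau\equiv n \pmod 2$, the \emph{twist}, defined in Section \ref{books:ss}. A half twist changes $\tau$ by $2$, and mirroring changes its sign. We denote the exterior by $C(n,\tau)$. Slopes are written in the meridian/longitude basis, and a dot or a missing entry means that the torus is unfilled. For $\varepsilon=\pm1$, the blow-down reads
\begin{equation}\label{blow:eq}
C(n,\tau)(\ldots,r,\varepsilon,r',\ldots)=C(n-1,\tau-\varepsilon)(\ldots,r-\varepsilon,r'-\varepsilon,\ldots).
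\end{equation}
Since $M_6=C(6,0)$ and $M_{i-1}=M_i(-1)$, we have
$$M_i=C(i,6-i).$$
Two fillings are \emph{equivalent} if they are related by blow-downs, blow-ups and cyclic relabelling.

\subsection{The classification}
A \emph{run} is a sequence $(r_1,\ldots,r_l)$ of integral slopes on consecutive components. It is \emph{null} if the tridiagonal matrix with the $r_i$ on the diagonal and $1$ next to it is singular. A filling is \emph{degenerate} if it contains $\infty$ or a null run.

A lone $\infty$ or a lone null run is exceptional, see Section \ref{zero:ss}. So a degenerate isolated filling consists of nothing else, and it is enough to study the non-degenerate fillings.

\begin{teo}\label{class:teo}
Consider a non-degenerate filling of $C(n,\tau)$ such that either
\begin{enumerate}
\item[(a)] at least three tori are unfilled, or
\item[(b)] at least one torus is unfilled and all the slopes are integers.
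\end{enumerate}
It is exceptional if and only if it is equivalent to a filling of $C(4,0)$ or to one of the four \emph{sporadic} fillings
\begin{gather*}
C(5,1)\left(\tfrac12,\un,\tfrac12\right),\qquad C(5,-1)\left(-\tfrac12,\un,-\tfrac12\right),\\
C(5,1)\left(2,\tfrac12\right),\qquad C(5,1)\left(\tfrac12,2\right).
\end{gather*}
\end{teo}

If $n+|\tau|\leq4$, then blow-ups turn every filling of $C(n,\tau)$ into a filling of $C(4,0)$. For the empty filling we thus recover the result of \cite{NR}: the manifold $C(n,\tau)$ is hyperbolic precisely when $n+|\tau|>4$.

\subsection{The numbers}

\begin{teo}\label{count:teo}
Table \ref{numbers:table} gives the numbers of isolated exceptional fillings of $M_4,\ldots,M_7$ that leave at least three cusps.
\end{teo}

\begin{table}[ht]
\begin{tabular}{lrrrr}
\hline
Cusps filled & 1 & 2 & 3 & 4\\ \hline
$M_4$ & 16 & & & \\
$M_5$ & 15 & 30 & & \\
$M_6$ & 12 & 30 & 240 & \\
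$M_7$ & 14 & 14 & 91 & 987\\ \hline
\end{tabular}
\medskip
\caption{The entries of \cite[Table 1]{Ma} that are proved here.}
\label{numbers:table}
\end{table}

Proposition \ref{count:prop} gives a formula for every chain link. Section \ref{proofs:s} proves the ``only if'' part of Theorem \ref{class:teo}, using only Sections \ref{books:ss}--\ref{zero:ss}. Everything else is deduced from it in Sections \ref{runs:ss}--\ref{five:ss}.

\section{The exceptional fillings}

\subsection{Open books}\label{books:ss}
Let $F$ be the torus $\R^2/\Z^2$ minus a small round disc centred at the origin. A \emph{vertex} is a primitive vector of $\Z^2$ up to sign. It is represented in $F$ by a simple closed curve, and also by an essential arc disjoint from that curve. Set $\Delta(v,w)=|\det(v,w)|$. Vertices with $\Delta=1$ are \emph{adjacent}, and span the edges and triangles of the \emph{Farey complex}. We draw it in the disc, with directions increasing counterclockwise.

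Cut the exterior of $K_1\cup\dots\cup K_n\cup B$ along $n$ discs bounded by $B$, the $i$-th of which meets $K_i$ twice. Each block is a cylinder minus a clasp. This is the exterior $T^2\times I$ of the Hopf link minus a vertical tunnel, that is $F\times I$. The meridians of the two strands become curves in $F\times0$ and $F\times1$ with $\Delta=1$.

Hence, after any integral surgery $(r_1,\ldots,r_n)$, the axis $B$ is the binding of an open book with page $F$. The surgery cores are curves $c_1,\ldots,c_n$ on successive pages, and the page framing of $c_i$ is the meridian of $K_i$.

We unroll the exterior of $B$ to $F\times\R$, so that the meridians of $B$ are vertical. The deck transformation is $(p,t)\mapsto(\psi(p),t+1)$, where $\psi$ fixes $\partial F$. The $c_i$ extend to a \emph{periodic path}, that is an edge path with $c_{i+n}=\psi(c_i)$. Choose vectors with $\det(c_i,c_{i+1})=1$. For a suitable orientation of $F$ we have
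\begin{equation}\label{rec:eq}
c_{i-1}+c_{i+1}=r_ic_i.
\end{equation}
Indeed, for $r_i=0$ the twice-punctured disc bounded by $K_i$ becomes an annulus from $c_{i-1}$ to $c_{i+1}$, and changing $r_i$ by one inserts a Dehn twist along $c_i$.

The \emph{angles} of a vertex are the arguments of its two vectors; they form a coset of $\pi\Z$. Identify the universal cover of $\partial F$ with the line of angles. An essential arc with a lifted endpoint determines an angle: straighten the arc and follow the endpoint as it slides. In this way the mapping class group of $F$ relative to $\partial F$ acts faithfully on angles. Choose angles $\theta_i$ for the $c_i$ with $0<\theta_{i+1}-\theta_i<\pi$, and define
$$\tau=n-2\rho,\qquad\text{where}\quad \theta_n=\psi(\theta_0)+\rho\pi.$$
A Dehn twist along $c_i$ fixes the angles of $c_i$, so $\tau$ does not depend on the surgery. A half twist of the chain composes $\psi$ with a translation by $\pm\pi$, and mirroring replaces $\rho$ with $n-\rho$. Thus $\tau$ behaves as announced. The numbers $r_i$ and $\tau$ determine the path and $\psi$ up to conjugation, so every periodic path in such an open book comes from a chain link.

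\subsection{Changing the path}\label{paths:ss}
Take a filling that does not contain $\infty$ and leaves at least one cusp, and let $X$ be the filled manifold. A component, or its curve $c_i$, is \emph{special} if it is unfilled or has a non-integral slope. Give an auxiliary integral slope to each special component. We get an open book, and $X$ is obtained from it by removing, or doing surgery on, the special curves.

Every periodic path through the same special curves therefore describes $X$ as a filling of a chain link. The difference between the true and the auxiliary slope of a special curve does not depend on the path.

Suppose that $c_{i-1},c_i,c_{i+1}$ span a triangle. If it lies on the left of the path, then $r_i=1$ and deleting $c_i$ preserves $\rho$. If it lies on the right, then $r_i=-1$ and deleting $c_i$ lowers $\rho$ by one. This is the move (\ref{blow:eq}). So \emph{pushing the path across a triangle on its left lowers $\tau$ by one}.

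Two paths with the same distinct ends are related by such pushes, because the Farey complex is simply connected. (To remove a backtrack $a,b,a$, first rotate $b$ about $a$ until it is adjacent to a neighbouring vertex of the path.) By (\ref{rec:eq}), a run is null precisely when its path $c_0,\ldots,c_{l+1}$ has equal ends. Hence in a non-degenerate filling \emph{consecutive special curves are distinct vertices}, and all periodic paths through them give equivalent fillings.

\subsection{Some exceptional fillings}\label{zero:ss}
Let $P$ be the pair of pants. The filling $\infty$ gives the exterior of an open chain, which is a graph manifold. A lone null run produces an annulus joining the meridians on its two sides. If these lie on distinct cusps, the annulus is essential. If they lie on the same cusp, it closes up to a Klein bottle or a non-separating torus. In all cases the filling is exceptional.

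The link with $(n,\tau)=(4,0)$ is the Hopf link with each component replaced by two parallel copies. So $C(4,0)$ is the union of two copies of $P\times S^1$, fibred by longitudes, and all its fillings are exceptional. We also see that $C(4,0)(1/q)=P\times S^1$ for every integer $q$.

\subsection{Counting runs}\label{runs:ss}
By (\ref{rec:eq}), runs of length $l$ correspond to paths with $l+1$ edges up to $\mathrm{SL}(2,\Z)$. The non-degenerate runs correspond to embedded paths. An embedded cycle with a marked oriented edge bounds a triangulated polygon, on its left or on its right. On each side, the number of polygons with $t$ triangles is the Catalan number $\Cat_t$. Set
\begin{align*}
f(x)&=\textstyle\sum_{t\geq0}\Cat_t\,x^t=1+x+2x^2+5x^3+\cdots,\\
A&=f(x)+f(y)-1,\\
Q(x)&=\textstyle\sum_{l\geq1}(\Cat_{l+1}-\Cat_l)\,x^l=x+3x^2+9x^3+\cdots,\\
D&=xf(x)^2+yf(y)^2+2xyf(x)f(y).
\end{align*}
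Let $\langle H\rangle_{l,\sigma}$ be the coefficient of $x^{(l+\sigma)/2}y^{(l-\sigma)/2}$ in a series $H$. We need four counts; in the last three the runs are non-degenerate.

\smallskip
(R1) The minimal null runs of length $l\geq2$ are the embedded cycles with $l+1$ edges, so there are $2\Cat_{l-1}$ of them. For $l=1$ this number counts the slopes $0$ and $\infty$.

(R2) A run with adjacent ends can be replaced by one edge. There are $\langle A\rangle_{l,\sigma}$ such runs of length $l\geq0$ for which this lowers $\tau$ by $\sigma$.

(R3) Consider a run of length $l$ with non-adjacent ends, together with a common neighbour $v$ of the ends that is not on the run. This is a polygon with $l+1$ triangles in which $v$ is not an ear. On each side these are counted by $Q$. Replacing the run by the two edges at $v$ lowers $\tau$ by $\pm(l+1)$, according to the side.

(R4) A run whose ends have $\Delta=2$ can be replaced by the run $(2)$. There are $\langle D\rangle_{l,\sigma}$ such runs of length $l$ for which this lowers $\tau$ by $\sigma-1$. Indeed the ends are the opposite vertices of two triangles with a common edge $vv'$. The run goes through $v$ only, or $v'$ only, or along $vv'$ in one of the two directions. So it is obtained from $(2)$, $(-2)$, $(1,-1)$ or $(-1,1)$ by attaching arbitrary polygons on the outer side of the first and last edges.

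\subsection{Counting fillings}

\begin{prop}\label{count:prop}
Let $C(n,\tau)$ be hyperbolic and $m\geq1$. The number of its isolated exceptional fillings with $m$ slopes is
$$\begin{cases}
2n\Cat_{m-1} & \text{if } n-m\geq5,\\
2n\Cat_{m-1}+\frac n4\langle A^4\rangle_{m,\tau} & \text{if } n-m=4,\\
n(\alpha_1+\alpha_2+\alpha_3+\alpha_4+\alpha_5) & \text{if } n-m=3.
\end{cases}$$
Here $\alpha_1=\Cat_{m-1}$ if $|\tau|=m-1$, and $\alpha_1=2\Cat_{m-1}$ otherwise. Moreover $\alpha_2=\frac13\langle f(x)^3\rangle_{m,m}$ if $|\tau|=m+1$, and $\alpha_2=0$ otherwise. Finally
\begin{align*}
\alpha_3&=\langle Q(x)A^2\rangle_{m,\tau-1}+\langle Q(y)A^2\rangle_{m,\tau+1},\\
\alpha_4&=\langle A^5\rangle_{m-2,\tau-1}+\langle A^5\rangle_{m-2,\tau+1},\\
\alpha_5&=2\langle DA^3\rangle_{m-1,\tau}.
\end{align*}
\end{prop}

\begin{proof}
We count the sporadic fillings as exceptional. Until this is justified in Section \ref{five:ss}, the third formula is an upper bound.

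A non-degenerate filling leaving at least four cusps is exceptional precisely when it is equivalent to the empty filling of $C(4,0)$. It then consists of four runs as in (R2). Together with (R1), this gives the first two formulas.

Let $n-m=3$. An exceptional filling with no degenerate proper subfilling is isolated, unless unfilling one component gives $C(4,0)$ up to equivalence. This excludes the fillings equivalent to $C(4,0)(r)$ with $r\notin\Z$. Five kinds remain, and the $j$-th has $n\alpha_j$ members.

(1) \emph{Minimal degenerate fillings.} If unfilling a vertex of the cycle leaves two runs with adjacent ends, then replacing them by edges lowers $\tau$ by $\pm(m-1)$, according to the side of the polygon. The first vertex always has this property. So we lose half of the cycles when $|\tau|=m-1$, and none otherwise.

(2) \emph{Integral fillings whose three runs have adjacent ends.} They must be equivalent to $C(3,\pm1)$. From $C(3,1)$ we reach $C(4,0)$ by pushing one edge to its left. The new vertex lies on the original run exactly when the polygon of that run is non-empty and on the left of the edge. So the filling is isolated if and only if all three polygons are on the other side, which means $\tau=m+1$. The case of $C(3,-1)$ is the mirror image.

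(3) \emph{The other integral fillings.} They have two runs as in (R2) and one as in (R3), and the replacements lead to $\tau=0$. The vertex $v$ is unique, because two distinct common neighbours give twists differing by $2$.

(4) \emph{The first two sporadic types.} They have five runs as in (R2), which determine the two non-integral slopes.

(5) \emph{The last two sporadic types.} They have one run as in (R4) and three as in (R2), which determine the non-integral slope.

In (4) and (5), unfilling one component leaves a non-integral slope or a run with non-adjacent ends. So these fillings are all isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count:teo}]
With at least five cusps left we get $12$ for $M_6$ and $14,14$ for $M_7$. With four cusps left we get $10+5$, $12+18$ and $28+63$ for $M_5,M_6,M_7$. With three cusps left we get the following.
\begin{center}
\begin{tabular}{lccccccr}
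\hline
 & $(m,\tau)$ & $\alpha_1$ & $\alpha_2$ & $\alpha_3$ & $\alpha_4$ & $\alpha_5$ & Total\\ \hline
$M_4$ & $(1,2)$ & 2 & 1 & $1+0$ & $0$ & 0 & $4\cdot4=16$\\
$M_5$ & $(2,1)$ & 1 & 0 & $2+0$ & $1+0$ & 2 & $5\cdot6=30$\\
$M_6$ & $(3,0)$ & 4 & 0 & $5+5$ & $5+5$ & 16 & $6\cdot40=240$\\
$M_7$ & $(4,-1)$ & 10 & 0 & $14+19$ & $20+20$ & 58 & $7\cdot141=987$\\ \hline
\end{tabular}
\end{center}
For instance, the terms $x,y,2xy,2y^2,2xy^2$ of $D$ contribute $9+6+6+6+2=29$ to the coefficient of $xy^2$ in $DA^3$.
\end{proof}

\subsection{The sporadic fillings}\label{five:ss}
The manifold $M_5$ double covers the orbifold obtained by realising the five facets of a $4$-simplex as regular ideal tetrahedra. All the symmetries of the simplex lift to $M_5$, see \cite{DT} and \cite[Sections 1.1--1.2]{MPR}. They act transitively on the ten pairs of cusps. A $3$-cycle fixes two cusps and acts on each as a rotation of order $3$ or $6$, which fixes no slope.

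So the orbit of the isolated exceptional filling $(-1,-1)$ has at least $30$ elements. The upper bound found above is $30$, hence all the fillings counted there are exceptional. They include three of the sporadic fillings, and the fourth is a mirror image of one of these. This completes the proof of Proposition \ref{count:prop} and of the ``if'' part of Theorem \ref{class:teo}.

\section{Proofs}\label{proofs:s}
We now prove the ``only if'' part. Let $X$ be the non-hyperbolic manifold given by a filling as in Theorem \ref{class:teo}, described as in Section \ref{paths:ss}. We will see that an essential surface traces a motion in the Farey complex of total cost at most $4$, and we will read off a short periodic path from this motion.

\subsection{The surface}
By Thurston's hyperbolisation theorem \cite{Th}, the manifold $X$ is reducible, toroidal or Seifert. Let $\Sigma$ be an essential sphere if there is one, and otherwise an essential torus if there is one.

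If there is neither, then in case (a) we have $X=P\times S^1$, which we postpone to Section \ref{pants:ss}. In case (b) we let $\Sigma$ be an essential disc or annulus with all its boundary on one torus. This exists unless $X=T^2\times I$, and then we take a spanning annulus with a meridian as one boundary curve.

Each special curve $d$ has a neighbourhood $R\times J$, where $R\subset F$ is an annulus with complement $P$ and $J$ is a short interval. In $X$ it is replaced by a piece $V$, which is a solid torus or a collar of a boundary torus. Choose $\Sigma$ to minimise its intersections first with $B$, then with the cores of the solid tori $V$, and then with the pants $P$. Let $S$ be the part of $\Sigma$ outside a neighbourhood of $B$. We arrange that:
\begin{itemize}
\item $S$ is vertical in each $P\times J$;
\item $S\cap V$ consists of meridian discs or of product annuli, whose boundaries cross the top of $R\times J$ in a total of $N$ spanning arcs, and likewise the bottom (if they are meridians of the link, we put them in the top, and $N=0$);
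\item outside the layers $F\times J$ the height is a generic Morse function on $S$.
\end{itemize}
If $V$ is a solid torus with slope $p/q$, then $S\cap V$ consists of $N/q$ discs, and $q\geq2$. Every regular page meets $S$ in circles and in $e$ arcs, where $2e=|\Sigma\cap B|$. Let $\nu$ be the number of saddles joining two distinct arcs.

\begin{lemma}\label{surface:lemma}
The arcs in a regular page are essential in $F$. At the top and bottom of a layer, all circles are essential and each component crosses $R$ always in the same direction. Moreover $e>0$ and
\begin{equation}\label{euler:eq}
\nu+\sum_{d\ \mathrm{filled}}N\Big(1-\frac1q\Big)+\sum_{d\ \mathrm{unfilled}}N\ \leq\ 2e,
\end{equation}
where the sums are over the special curves.
\end{lemma}

\begin{proof}
An outermost inessential arc cuts a disc from its page. We clear the circles from this disc by surgering $\Sigma$, which by minimality retains all the points of $\Sigma\cap B$. The disc then guides an isotopy removing two of these points, a contradiction.

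Likewise $S\cap P$ has no inessential circles, and no inessential arcs ending on $\partial F$. An outermost inessential arc ending on $\partial R$ would join two distinct components of $S\cap V$, because its ends have opposite signs. It would reduce the intersection with the core of $V$, or give a boundary compression of $\Sigma$. So it does not exist either. An essential arc with both ends on one component of $\partial R$ would force more endpoints on that component than on the other, while both have $N$. This proves the first two claims.

Cut $S$ along the top and bottom of each layer. Around each of the $\nu$ saddles, cut out the octagon bounded by the two arcs just below it and the two just above it. The \emph{index} of a piece is half the number of horizontal arcs in its boundary, minus its Euler characteristic. The indices add up to $-\chi(S)=2e-\chi(\Sigma)\leq2e$.

An octagon has index $1$. In a layer, $S\cap(P\times J)$ consists of annuli and $e+N$ discs, to which $S\cap V$ is attached along $2N$ arcs. The total index there is $N-\chi(S\cap V)$, which is the term in (\ref{euler:eq}). Any other piece lies in a product $F\times I$ and has an even number of horizontal arcs. If its index were negative, it would be an essential sphere, or a disc bounded by an essential circle of $F$. Both are impossible, so (\ref{euler:eq}) holds.

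Suppose that $e=0$. Then every $N$ vanishes. Since $F\times I$ contains no incompressible torus, all the pieces are annuli. An incompressible annulus in $F\times I$ is vertical or parallel into a page, and the circles at a layer are parallel to $\partial F$ or to its special curve. Consecutive special curves are distinct. So $\Sigma$ can be isotoped into a neighbourhood of $B$ or of a single $V$, and it is not essential.
\end{proof}

\subsection{The motion}
The \emph{state} of a regular page is the point $\sum\lambda_vv$ of the Farey complex, where the \emph{weight} $\lambda_v$ is the proportion of the $e$ arcs that represent $v$. Give each edge length one.

\begin{lemma}\label{saddle:lemma}
Outside the layers, the state changes only at the $\nu$ saddles. Each of these moves it along an edge by $2/e$.
\end{lemma}

\begin{proof}
This is the argument of \cite{FH}. Merging an arc with an inessential circle preserves its class, and merging it with an essential circle would give an inessential arc. Since $S$ is two-sided, a saddle from an arc to itself is the reverse of such a merging.

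The arcs cut $F$ into rectangles and either an annulus, an octagon, or two hexagons. A saddle between two arcs creates an inessential arc, unless it joins the two sides of the annulus or opposite sides of the octagon. In these cases it replaces two arcs of some class $v$ with two arcs of an adjacent class $w$, and no third class is present.
\end{proof}

A special curve $d$ is a \emph{stop} if $N=0$. The state is then $d$ on both sides of the layer. Otherwise $d$ is a \emph{jump}, of \emph{depth} $u=N/e$. On each side of a jump we have
\begin{equation}\label{depth:eq}
u\geq\textstyle\sum\lambda_v\,\Delta(v,d).
\end{equation}
Equality holds unless there are circles, in which case the state is a vertex and $u>1$.

The \emph{cost} of a jump is $2u(1-1/q)$ if $d$ is filled and $2u$ if it is not. So it is always at least $u$. The cost of a motion along edges is its length. Inequality (\ref{euler:eq}) says that \emph{the total cost over one period is at most $4$}. Between consecutive layers we cancel all pairs of consecutive opposite moves, so that the motion has no backtracks there. This does not increase the cost.

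Let $d$ be a filled jump, and fix $c$ with $\det(c,d)=1$. We say that the non-zero multiples of $c-zd$ have \emph{position} $z$. The neighbours of $d$ are the vertices with integral position, and they span a line in the Farey complex. Orient the arcs and circles so that they cross $d$ in the same direction. Let $z^-$ and $z^+$ be the positions of their total homology class before and after the jump.

Let $r$ and $r^0$ be the true and auxiliary slopes of $d$. The curves before and after the jump agree in $P$, and differ in $R$ by a shift of $N(r-r^0)$ places. Hence $z^--z^+=r-r^0$, where the sign is fixed by comparison with (\ref{rec:eq}) for integral $r$. In particular $z^--z^+\notin\Z$. If $a,d,b$ are consecutive in the path, then $r^0=\pos b-\pos a$, so
\begin{equation}\label{slope:eq}
r=(z^--\pos a)+(\pos b-z^+).
\end{equation}
If $u\leq1$, every arc crosses $d$ at most once. The states on the two sides are then
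\begin{equation}\label{shallow:eq}
(1-u)\,d+u\,[z^\pm],
\end{equation}
where $[z]$ is the point of coordinate $z$ on the line of neighbours of $d$.

\subsection{The twist}
For an oriented edge $vw$, let $\omega_t(v,w)$ be the weight of the state at time $t$ that lies strictly on its left, minus the weight strictly on its right.

A periodic path $(c_i)$ through the special curves \emph{follows} the motion if there are regular times $t_i\leq t_{i+1}$, with $t_{i+n}=t_i+1$, such that between $t_{i-1}$ and $t_i$:
\begin{itemize}
\item every move is along an edge containing $c_i$, and
\item no layer is crossed, except that of $c_i$.
\end{itemize}
We call $\omega_{t_i}(c_i,c_{i+1})$ the \emph{contribution} of the edge $c_ic_{i+1}$.

\begin{lemma}\label{twist:lemma}
The twist of a path that follows the motion is the sum of the contributions of its $n$ edges.
\end{lemma}

\begin{proof}
The endpoints of the arcs are the same in all pages. Number their lifts consecutively by $j\in\Z$, and let $\phi_j$ be the angle of the arc leaving the $j$-th one. Then $\phi_j\leq\phi_{j+1}$ and $\phi_{j+e}=\phi_j+\pi$. Define
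$$h_t(\theta)=\tfrac1e\big(\max\{j:\phi_j<\theta\}+\min\{j:\phi_j>\theta\}\big).$$
We have $h_t(\theta+\pi)=h_t(\theta)+2$ and $h_{t+1}(\psi(\theta))=h_t(\theta)$. Counting the endpoints between two angles gives
$$h_t(\theta_{i+1})-h_t(\theta_i)=1-\omega_t(c_i,c_{i+1}).$$
The same count shows that $h_t$ is determined by the state and by one of its values.

Consider a saddle that turns two arcs $v$ into arcs $w$. In each block of indices sharing an angle of $v$, the first passes to the preceding angle of $w$ and the last passes to the following one. So $h_t$ is unchanged at the angles of $v$ and of $w$. In particular two opposite moves restore $h_t$, and cancelling them is harmless.

Crossing the layer of $d$ preserves $h_t$ at the angles of $d$. Indeed, whether $\phi_j$ is below, equal to, or above such an angle depends only on the initial segment of the arc in $P$.

Therefore $h_t(\theta_i)$ has the same value at $t_{i-1}$ and $t_i$. Summing over one period, we get
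$$n-\sum\omega_{t_i}(c_i,c_{i+1})=h_{t_0+1}(\theta_n)-h_{t_0}(\theta_0)=2\rho.\qedhere$$
\end{proof}

An edge traversed by the state itself contributes zero. If there are no jumps, the motion is thus a periodic path with $n\leq4$ and $\tau=0$, and our filling is equivalent to a filling of $C(4,0)$. In the next two sections we assume that there is a jump.

\subsection{At least three cusps}
In case (a) the surface $\Sigma$ is closed, so every unfilled curve is a stop. The stops divide the motion into at least three \emph{legs}. Each leg goes from a vertex $a$ to a vertex $b$.

\begin{lemma}\label{leg:lemma}
Every leg costs at least $1$. A leg that contains a jump and costs at most $2$ is followed by a path from $a$ to $b$ of one of these types, where $T$ is the total contribution.
\begin{enumerate}
\item[(I)] Two edges, with $0<|T|\leq1$. The cost is at least $\frac32$. If it equals $\frac32$, then the middle vertex has slope $T=\pm\frac12$.
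\item[(II)] Three edges, with slopes $(2,\frac12)$ or $(\frac12,2)$ and $T=1$.
\item[(III)] Three edges, with $T=\pm\frac13$.
\item[(IV)] Four edges, with $T=\pm1$.
\end{enumerate}
In the last three types the cost is $2$.
\end{lemma}

\begin{proof}
A leg without jumps joins distinct vertices, so it costs at least $1$. Otherwise let $d\neq a$ be the first jump. If $u<1$, then by (\ref{shallow:eq}) the motion before it has length at least $1-u$. So in all cases the part of the leg up to and including this jump costs at least $1$. Equality forces $q=2$, $u\leq1$, and a direct motion from $a$ to $(1-u)d+ua$, with $a$ adjacent to $d$. The state after the jump is then
\begin{equation}\label{after:eq}
(1-u)\,d+\tfrac u2\,v+\tfrac u2\,w
\end{equation}
for some triangle $dvw$. The same holds in reverse for the last jump.

\emph{At least two jumps.} Equality must hold at both ends. So there are exactly two jumps $d,d'$, with no motion between them, and the state there has the form (\ref{after:eq}) for both.

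If $u<1$, then $d'$ is $v$ or $w$, and the three weights are equal. The path $a,d,d',b$ has contributions $0,\pm\frac13,0$, which is type (III). If $u=1$, the state is the midpoint of $vw$, and $d,d'$ are the two vertices opposite this edge. The path $a,d,v,d',b$ has contributions $0,\pm\frac12,\pm\frac12,0$ with equal signs, which is type (IV).

\emph{One jump $d$.} The states on its two sides lie on edges. So $u\geq1$, since otherwise $z^-$ and $z^+$ would be integers by (\ref{shallow:eq}). Let $\ell^-$ and $\ell^+$ be the lengths of the motions before and after the jump. Then
\begin{equation}\label{budget:eq}
\ell^-+\ell^++u\ \leq\ \ell^-+\ell^++2u(1-1/q)\ \leq\ 2.
\end{equation}
If one length were $1$, then $u=1$ and both states would be neighbours of $d$, again with integral positions. So $\ell^\pm<1$, and the two states are
$$(1-\ell^-)\,a+\ell^-a',\qquad(1-\ell^+)\,b+\ell^+b'$$
for some edges $aa'$ and $bb'$.

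Suppose that $\Delta(a,d)\geq2$. Then (\ref{depth:eq}) gives $u\geq2-\ell^-$, so equality holds throughout (\ref{budget:eq}). Thus $q=2$, $\ell^+=0$ and $\Delta(a,d)=2$. If $\ell^->0$, then $a'$ is adjacent to $d$, and so is $b$ because $u<2$. Then $z^+$ is an integer, while $z^-$ is at distance $(1-\ell^-)/(2-\ell^-)<\frac12$ from an integer. This contradicts $q=2$.

So $\ell^-=0$ and $z^-$ is half an odd integer. Hence $z^+$ is an integer and $b$ is adjacent to $d$. Write $a=2v-d$ with $\det(v,d)=1$. By (\ref{rec:eq}) and (\ref{slope:eq}), the path $a,v,d,b$ has slopes $(2,\frac12)$. Its contributions are $0,1,0$, so it has type (II). The case $\Delta(b,d)\geq2$ gives $(\frac12,2)$ in the same way.

Suppose finally that $a$ and $b$ are adjacent to $d$, and take the path $a,d,b$. We have $z^--\pos a=\pm\ell^-/u$, with the positive sign when $a'$ is on the left of $ad$. So the first edge contributes $u(z^--\pos a)$. Similarly the second contributes $u(\pos b-z^+)$. By (\ref{slope:eq}) we get $T=ur$, whence
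$$u/q\leq|T|\leq\ell^-+\ell^+\leq1.$$
The cost is at least $u(2-1/q)\geq\frac32$. It equals $\frac32$ only if $u=1$ and $r=\pm\frac12$. This is type (I).
\end{proof}

There are at least three legs and the total cost is at most $4$, so every leg costs at most $2$. One leg has a jump and costs at least $\frac32$. Hence there are exactly three legs, at most two have jumps, and the others are single edges. We now apply Lemma \ref{twist:lemma} and recall that $\tau\equiv n\pmod2$.

If one leg has jumps, then $\tau=T$, and $n=4,5,5,6$ according to its type. Only type (II) is compatible with the parity, and it gives the last two sporadic fillings.

If two legs have jumps, both have type (I) and cost $\frac32$. Then $n=5$, and $\tau$ is the sum of their two slopes $\pm\frac12$. Since $\tau$ is odd, the signs agree, and we get the first two sporadic fillings.

\subsection{Integral slopes}
In case (b) all the special curves are unfilled. By our choice of $\Sigma$ there is exactly one jump $a$. It costs $2u$, so $u\leq2$. Consider the motion from this jump to its translate $\psi(a)$. It is enough to find a path with $n+|\tau|<6$, because $n+|\tau|$ is even.

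Suppose first that the motion meets no vertex. It then stays inside one open edge or triangle. Two adjacent vertices cannot both have $\Delta=2$ with $a$. So by (\ref{depth:eq}) this simplex has a vertex $v$ with $\Delta(a,v)\leq1$, and likewise a vertex $v'$ with $\Delta(v',\psi(a))\leq1$. The path $a,v,v',\psi(a)$, with repetitions deleted, follows the motion. Each of its edges has an end of positive weight, and so contributes less than $1$ in absolute value. Thus $|\tau|<n\leq3$, as required.

Otherwise let $v$ be the first vertex met. The state just after the jump is $(1-\ell)v+\ell w$, for an edge $vw$ and some $0\leq\ell<1$. We allot the cost $\kappa=u+\ell$ to this initial part. We join $a$ to $v$ by a path with $k$ edges, all taken just after the jump, with total contribution $T$. By (\ref{depth:eq}) there are four cases.
\begin{itemize}
\item $a=v$. Take $k=0$.
\item $\Delta(a,v)=1$. Take one edge. Either $w=a$, so that $T=0$ and $\kappa\geq1$, or $u\geq1$ and $|T|=\ell$. In both cases $k+|T|\leq\kappa$.
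\item $\Delta(a,v)\geq2$ and $\ell>0$. Then $\Delta(a,w)=1$ and $\kappa\geq2$. The path $a,w,v$ has $k+|T|=3-\ell<\kappa+1$.
\item $\Delta(a,v)=2$ and $\ell=0$. The two common neighbours of $a$ and $v$ give paths with $k=\kappa=2$, one with $T=1$ and one with $T=-1$.
\end{itemize}
We treat the final part in the same way, and between the two parts we use the motion itself. If both parts fall in the last case, we choose opposite signs and get $n+|\tau|\leq4$. Otherwise we get $n+|\tau|<4+2$. This settles case (b).

\subsection{The manifold $P\times S^1$}\label{pants:ss}
It remains to consider $X=P\times S^1$. Relabel the unfilled components as $K_1,K_2,K_3$, with curves $a_1,a_2,a_3$.

Cap off with discs the pages between $a_1$ and $a_2$, and call the result $G_3$. It is a chain of cable spaces, or $T^2\times I$ if there are none. There is one for each filled special curve $d$ in between, and it fibres over an annulus with one cone point of order $q$ and with fibre $d$. Let $Y_3$ be obtained by filling the two ends of $G_3$ along $a_1$ and $a_2$. Define $G_i,Y_i$ cyclically. Filling $K_1$ with $\infty$ opens the chain and gives
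$$X_1=Z\cup(P\times S^1)\cup G_1\cup(P\times S^1)\cup Z'.$$
Here $Z$ and $Z'$ are $G_3$ and $G_2$ filled along $a_1$, and the two products have fibres $a_2$ and $a_3$. On the other hand $X_1$ is a filling of $P\times S^1$. So it is a cable space, $T^2\times I$, or a connected sum of two solid tori.

Build $Z$ from a solid torus by adding one cable space at a time, and compare the meridian with the next fibre. If $\Delta=0$, we create a lens space summand of $X_1$, which is impossible. If $\Delta=1$, we get a new solid torus, whose meridian is homologous in the cable space to $\pm q$ times the old one. If $\Delta\geq2$, the manifold becomes irreducible with incompressible boundary, and stays so.

If $Z$ is a solid torus, its meridian is not $a_2$. Otherwise either $a_1=a_2$ would be consecutive special curves, or $a_2$ would be a proper multiple of $a_1$ in $H_1(X)$. The latter is impossible because every slope is primitive in $H_1(P\times S^1)$. The same applies to $Z'$.

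It follows that $X_1$ is a union of irreducible pieces along incompressible tori, and so is irreducible. Hence it is a cable space or $T^2\times I$, and has no essential torus. Therefore $Z$ and $Z'$ are solid tori, and $G_1$ contains at most one cable space. All this holds for every index.

In particular no meridian is the fibre of $X$. Filling both $K_1$ and $K_2$ with $\infty$ thus gives a Seifert manifold over a disc, which is irreducible. It has $Y_3$ as a summand, so $Y_3=S^3$. Likewise $Y_1=Y_2=S^3$.

Consequently, if $G_i$ has no cable space then its two end curves are adjacent, and we set $q_i=1$. If it has one, then its special curve is adjacent to both ends and has slope $\pm1/q_i$. Twisting along the filled components shows that $X$ is the exterior of a Montesinos link in $S^3$, with three unknotted components and tangles $\pm1/(2q_i)$.

Since $X_i=G_i$, the meridian of $K_i$ meets the fibre of $X$ in $q_i$ points. So the link consists of three fibres of a Seifert fibration of $S^3$, with multiplicities $q_i$. The exterior of each component is a solid torus, so at most one $q_i$ exceeds $1$. Our filling is therefore equivalent to $C(4,\tau)(1/q)$ for some $\tau$ and some integer $q\neq0$, and the link is determined by $|q|$ up to mirror image.

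By Section \ref{zero:ss}, the filling $C(4,0)(1/q)$ gives the same link up to mirror image. The Montesinos link of $C(4,\tau)(1/q)$ has determinant $4|2q\sigma+1|$, where the integer $\sigma$ counts half twists and so equals $\pm\tau/2$ plus a constant. If $|q|\geq2$, the determinant determines $\sigma$, and hence $\tau=0$. If $|q|=1$, we blow down to $C(3,\tau')$. At most two values of $\tau'$ share a determinant, and both $\tau'=\pm1$ give $P\times S^1$, so $\tau'=\pm1$.

In either case the filling is equivalent to a filling of $C(4,0)$. This proves Theorem \ref{class:teo}. \qed

\end{document}
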